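\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\OPT{\mathrm{opt}}
\def\TSP{\mathrm{tsp}}
\def\RLB{\mathrm{rlb}}
\def\COV{\mathrm{cov}}
\def\S{\mathcal{S}}
\def\F{\mathcal{F}}
\def\X{\mathcal{X}}
\def\EE{\mathbb{E}}

\title{Approximating Asymmetric Multi-Depot Capacitated Vehicle Routing:\\ A Logarithmic Threshold via High-Girth Set Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the capacitated vehicle routing problem (CVRP), vehicles of capacity $k$ serve customers at minimum total travel cost. With one depot, tour partitioning turns an $\alpha$-approximation for the traveling salesman problem (TSP) into an $(\alpha+O(1))$-approximation for the CVRP, even with asymmetric costs. Constant ratios are also known for many depots with symmetric costs and, since recently, for many depots with asymmetric costs and no capacity. We show that no constant ratio is possible when all three features are present, unless $\mathrm{P}=\mathrm{NP}$. First, for every large fixed $k$, the asymmetric multi-depot CVRP is NP-hard to approximate within $\ln k-O(\ln\ln k)$, which matches the greedy ratio $1+\ln k$ up to the lower-order term. The hardness holds for unit demands, even if the algorithm may exceed the capacity by any constant factor and is given a TSP tour of negligible cost. It rests on a new hardness result: set cover with sets of size at most $k$ keeps its $\ln k$ threshold on instances of arbitrarily large girth. Second, for general capacity and $m$ depots, we give a randomized polynomial-time $O(\log k\log m)$-approximation algorithm for unsplittable demands.
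\end{abstract}

\section{Introduction}\label{sec1}
The capacitated vehicle routing problem (CVRP) goes back to Dantzig and Ramser~\cite{DR}. Customers with integer demands are located in a metric space, and vehicles of capacity $k$ leave a depot, serve customers, and return. The goal is to minimize the total distance traveled. In the \emph{unsplittable} version one vehicle serves each customer, in the \emph{splittable} version several vehicles may share a customer, and in the \emph{unit-demand} version all demands equal one.

Most approximation algorithms for the CVRP start from a traveling salesman tour and cut it into feasible pieces. This is the iterated tour partition (ITP) method of Haimovich and Rinnooy Kan~\cite{HR}. Given an $\alpha$-approximation for the traveling salesman problem (TSP), it achieves the ratio $\alpha+1$ for unit and splittable demands~\cite{AG90} and $\alpha+2$ for unsplittable demands~\cite{AG87}. Blauth, Traub, and Vygen~\cite{BTV} slightly lowered both ratios for symmetric costs. For unsplittable demands, Friggstad et al.~\cite{FMRS} obtained $\alpha+1+\ln2+\varepsilon$, and Zhao and Xiao~\cite{ZX1} obtained about $\alpha+1.647$. For symmetric costs, Zhao and Xiao~\cite{ZX2} then used matroid parity to reach the ratio $2$ for unit and splittable demands, and Wang~\cite{Wang} reached $5/2$ for unsplittable demands.

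\paragraph{The Asymmetric CVRP.}
The bounds of~\cite{AG87,AG90,FMRS,ZX1} do not need symmetric costs. Svensson, Tarnawski, and V\'egh~\cite{STV} proved that $\alpha$ is a constant in the asymmetric case. After improvements in~\cite{TV,Vygen}, Hajiaghayi and Yun~\cite{HY} obtained $\alpha<12.27$. Thus, with one depot, capacities add only a constant to the ratio of the TSP.

\paragraph{The Multi-Depot CVRP.}
Here there are $m$ depots, and every vehicle must return to the depot it started from. For symmetric costs, constant ratios were given by Li and Simchi-Levi~\cite{LS} and by Harks, K\"onig, and Matuschke~\cite{HKM}. Zhao and Xiao~\cite{ZX2} obtained $10/3$ for splittable and $3.792$ for unsplittable demands. For asymmetric costs \emph{without} capacities, Christalla and Traub~\cite{CT} recently gave a $(12+2\sqrt2+\varepsilon)$-approximation algorithm.

Hence any two of capacities, asymmetry, and multiple depots allow a constant ratio. It is natural to expect that tour partitioning extends the result of~\cite{CT} to the capacitated problem. We show that it does not, and that no other method does unless $\mathrm{P}=\mathrm{NP}$.

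\subsection{Other Related Work}
\paragraph{Hardness of the CVRP.}
The unit-demand CVRP is APX-hard for each fixed $k\ge3$~\cite{AKTT}, and the unsplittable CVRP is NP-hard to approximate below $3/2$ when $k$ is part of the input~\cite{GW}. We are not aware of an earlier superconstant lower bound for the asymmetric multi-depot CVRP.

\paragraph{Set Cover.}
For sets of size at most $k$, the greedy algorithm has ratio at most $1+\ln k$~\cite{Chvatal}. Building on Lund and Yannakakis~\cite{LY} and Feige~\cite{Feige}, Trevisan~\cite{Trevisan} proved hardness within $\ln k-O(\ln\ln k)$. That theorem places no restriction on short cycles, which our application cannot tolerate. Kumar, Arya, and Ramesh~\cite{KAR} proved an $\Omega(\log n/\log\log n)$ lower bound when any two sets share at most one element. Dinitz, Kortsarz, and Raz~\cite{DKR} proved hardness of label cover on graphs of large girth.

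\subsection{Our Contributions}
\paragraph{The Threshold for Fixed Capacity.}
Let $\OPT$ be the optimal cost with capacity $k$.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $k_0$ such that, for all fixed integers $K\ge k\ge k_0$, the following task is NP-hard. Given a unit-demand instance of the asymmetric multi-depot CVRP with capacity $k$, find a solution of cost at most $(\ln k-C\ln\ln k)\cdot\OPT$ whose tours serve at most $K$ customers each.

The task remains NP-hard if the input includes a single tour through all customers of cost at most $\OPT/k$, and the radial lower bound is at most $\OPT/\ln k$.
\end{theorem}

Unit demands are a special case of the other two versions, so the lower bound holds for all three. For unit and unsplittable demands it is matched by the greedy algorithm (Lemma~\ref{lem:greedy}). The last sentence of the theorem shows that the two quantities that pay for ITP can both be negligible here. Table~\ref{tab} summarizes the picture.

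\begin{table}[t]
\centering\small
\caption{Approximability with unit demands.}\label{tab}
\begin{tabular}{lllll}
\toprule
Capacity & Costs & Depots & Ratio & Reference\\
\midrule
yes & asymmetric & one & $O(1)$ & \cite{AG90,STV}\\
yes & symmetric & many & $O(1)$ & \cite{LS,HKM,ZX2}\\
no & asymmetric & many & $O(1)$ & \cite{CT}\\
yes, fixed $k$ & asymmetric & many & $(1\pm o(1))\ln k$, tight & Theorem~\ref{thm:main}, Lemma~\ref{lem:greedy}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Set Cover with Large Girth.}
The obvious reduction from set cover turns each set into a directed cycle through its own depot. It fails on arbitrary set systems, because a vehicle can change cycles at a shared customer and still find a short way home. If the incidence graph has no short cycles, however, every short closed walk consists of whole set cycles. A long closed walk is useless, because its vehicle serves few customers. We therefore prove the following strengthening of Trevisan's theorem.

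\begin{theorem}\label{thm:sc}
There is an absolute constant $C_1$ such that, for all fixed integers $\gamma,g\ge2$, the following problem is NP-hard. The input is an integer $n_0$ and a set system of girth greater than $2g$ whose sets have size at most $e^\gamma\gamma^{C_1}$. Distinguish between the case that $n_0$ sets cover all elements and the case that no $\gamma n_0$ sets do.
\end{theorem}

The bound on the set size does not depend on $g$. This is essential, since the girth we need grows with the capacity.

The proof uses several known ideas. The elements are drawn from partition systems as in~\cite{LY,Feige}, with several neighbors of one label cover vertex tested together as in Moshkovitz~\cite{Mosh}. Sampling to reduce the set size is used in~\cite{Trevisan}. Copying vertices, sampling, and deleting short cycles is the method of Erd\H{o}s~\cite{Erdos}, which Feder and Vardi~\cite{FV} applied to constraint satisfaction and Kun~\cite{Kun} made deterministic. We combine these steps without losing the leading constant, and we keep the reduction deterministic by placing all randomness in one template of constant size.

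\paragraph{An Algorithm for General Capacity.}
The greedy algorithm enumerates all feasible tours. When $k$ is part of the input, we instead cluster the customers around depots and apply ITP inside each cluster.

\begin{theorem}\label{thm:alg}
For the unsplittable asymmetric multi-depot CVRP with $m\ge2$ depots and any capacity $k\ge2$, a randomized polynomial-time algorithm returns a feasible solution whose cost is $O(\log k\log m)\cdot\OPT$ with probability at least $1/2$.
\end{theorem}

These results do not improve the single-depot ratios of~\cite{ZX1,ZX2,Wang}. In particular, we do not settle whether the symmetric unsplittable CVRP has a $2$-approximation.

\subsection{Paper Organization}
Section~\ref{sec2} fixes notation and states the results we cite. Section~\ref{sec3} gives the algorithms. Section~\ref{sec4} reduces set cover of large girth to the routing problem and derives Theorem~\ref{thm:main} from Theorem~\ref{thm:sc}. Section~\ref{sec5} proves Theorem~\ref{thm:sc}, and Section~\ref{sec6} lists open questions. The lemma marked ``*'' is proved in the appendix.

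\section{Preliminaries}\label{sec2}
An instance has a set $V$ of $n$ customers, a set $R$ of $m$ depots, a capacity $k$, and demands $d_v\in[k]=\{1,\dots,k\}$. The cost function $c\ge0$ on ordered pairs of $V\cup R$ satisfies $c(x,x)=0$ and the triangle inequality, but need not be symmetric. A \emph{tour} is a sequence $(r,v_1,\dots,v_j,r)$ with $r\in R$ and $v_1,\dots,v_j\in V$. Its cost is the sum of the costs of consecutive pairs.

\begin{definition}[The Asymmetric Multi-Depot CVRP]
Find tours of minimum total cost such that each customer lies on exactly one tour and each tour has total demand at most $k$. Any number of tours may use the same depot.
\end{definition}

The \emph{round-trip distance} $\rho(x,y)=c(x,y)+c(y,x)$ is symmetric and satisfies the triangle inequality. Let $h_v=\min_{r\in R}\rho(r,v)$. The \emph{radial lower bound} is $\RLB=\sum_v(d_v/k)h_v\le\OPT$.

A \emph{set system} $\S$ is an indexed family of sets, and we require every element to lie in some set. Its \emph{incidence graph} joins each element to the sets containing it. The \emph{girth} of $\S$ is the number of edges on a shortest cycle of this bipartite graph. We write $\COV(\S)$ for the size of a smallest cover.

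We use three known results. The first is the ITP bound, in the asymmetric form stated in~\cite{ZX1}.

\begin{lemma}[\cite{AG87}]\label{lem:itp}
Given a tour $A$ through a depot $r$ and a customer set $Y$, one can compute in polynomial time feasible tours from $r$ that serve $Y$ and cost at most $c(A)+2\sum_{v\in Y}(d_v/k)\rho(r,v)$.
\end{lemma}

The second follows from the LP-relative algorithm of~\cite{STV}, after splitting off all vertices outside $Y\cup\{r\}$. In Eulerian digraphs this preserves the connectivity between the remaining vertices~\cite{Frank,Jackson}. Here $\delta^+(A)$ denotes the arcs leaving $A$.

\begin{lemma}[\cite{STV,Frank,Jackson}]\label{lem:atsp}
Let $r\in R$ and $Y\subseteq V$. Let $x\ge0$ be a circulation with $x(\delta^+(A))\ge1$ for every vertex set $A$ that meets $Y$ and avoids $r$. Then a tour through $r$ and $Y$ of cost $O(\sum_e c(e)x_e)$ can be computed in polynomial time.
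\end{lemma}

The third is the hardness of label cover. An instance consists of a bipartite graph $(U,W,E)$, alphabets $\Sigma$ and $\Gamma$, and a map $\pi_e:\Sigma\to\Gamma$ for each edge $e$. A labeling gives each $u\in U$ a label $a_u\in\Sigma$ and each $w\in W$ a label $a_w\in\Gamma$. It \emph{satisfies} the edge $e=uw$ if $\pi_e(a_u)=a_w$.

\begin{lemma}[\cite{ALMSS,Raz}, in the form of \cite{Feige}]\label{lem:lc}
There is a constant $c_0>0$ such that the following holds for every fixed $\ell\ge1$. Consider instances with $|\Sigma|=7^\ell$ and $|\Gamma|=2^\ell$ in which all vertices of $U$ have degree $3^\ell$ and all vertices of $W$ have degree $5^\ell$. It is NP-hard to distinguish \emph{yes-instances}, where some labeling satisfies all edges, from \emph{no-instances}, where every labeling satisfies at most a $2^{-c_0\ell}$ fraction of them.
\end{lemma}

\section{Algorithms for the Asymmetric Multi-Depot CVRP}\label{sec3}
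\subsection{Fixed Vehicle Capacity}
\begin{lemma}\label{lem:greedy}
There is a $(1+\ln k)$-approximation algorithm with running time $m\cdot n^{O(k)}$, up to a factor polynomial in the input size.
\end{lemma}
\begin{proof}
Each feasible tour serves at most $k$ customers. Enumerate these tours and apply the greedy algorithm for weighted set cover~\cite{Chvatal}. Then shortcut repeated visits.
\end{proof}

\subsection{General Vehicle Capacity}
Customers with $h_v=0$ can be served individually at no cost, so assume that $h_v>0$ for all $v$. A \emph{scale of $v$} is an integer power of two in $[h_v,kh_v]$. Each customer has at most $1+\log_2k$ scales.

We form clusters by the random shifts of Miller, Peng, and Xu~\cite{MPX}, applied to round-trip distances. Each depot $r$ independently draws an integer $\xi_r\ge0$ with $\Pr[\xi_r\ge j]=2^{-j}$. For each scale $L$ of $v$, let $r(v,L)$ be a depot minimizing $\rho(r,v)/L-\xi_r$. Comparing with a nearest depot of $v$ gives
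\begin{equation}\label{eq:radius}
\rho(r(v,L),v)\le L\bigl(1+\max_r\xi_r\bigr).
\end{equation}

The following LP has a circulation $x^{r,L}$ for each depot $r$ and each occurring scale $L$. The variable $y_{v,L}$ stands for serving $v$ from $r(v,L)$, and $z_v$ stands for serving $v$ alone.
\begin{align}
\min\quad&\sum_{r,L}\sum_e c(e)x^{r,L}_e+\sum_{v,L}\frac{d_v}{k}\,\rho(r(v,L),v)\,y_{v,L}+\sum_vh_vz_v\tag{\textbf{A}}\label{lp}\\
\text{s.t.}\quad&z_v+\sum_Ly_{v,L}=1\qquad\forall\ v\in V,\notag\\
&x^{r(v,L),L}(\delta^+(A))\ge y_{v,L}\qquad\forall\ v,\ \forall\ \text{scales $L$ of $v$},\ \forall\ A\text{ with }v\in A,\ r(v,L)\notin A,\notag\\
&x,y,z\ge0,\qquad\text{each $x^{r,L}$ is a circulation.}\notag
\end{align}
Minimum cut computations separate these constraints, so \eqref{lp} is solvable in polynomial time.

\begin{algorithm}[t]
\caption{The Algorithm for General Capacity}\label{alg}
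\small
\begin{algorithmic}[1]
\State Draw the shifts $\xi_r$ and solve \eqref{lp}.
\State For each customer $v$, select a largest variable among $z_v$ and the $y_{v,L}$.
\State Serve each customer that selected $z_v$ alone, from a nearest depot.
\For{each pair $(r,L)$}
\State Let $Y_{r,L}$ be the set of customers $v$ that selected $y_{v,L}$ and have $r(v,L)=r$.
\State If $Y_{r,L}\ne\emptyset$, serve it from $r$ using Lemma~\ref{lem:atsp} followed by Lemma~\ref{lem:itp}.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:lpvalue}
With probability at least $1/2$, the value of \eqref{lp} is $O(\log m)\cdot\OPT$.
\end{lemma}
\begin{proof}
Fix a tour $T$ of an optimal solution, with depot $r_T$. Let $L$ be the power of two with $c(T)\le L<2c(T)$. Each customer $v$ of $T$ has $h_v\le\rho(r_T,v)\le L$. If $L>kh_v$, set $z_v=1$. There are at most $k$ such customers, so together they cost at most $L$. Every other customer of $T$ has $L$ as a scale, and we set $y_{v,L}=1$.

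Let $Z_T$ be the number of distinct depots $r(v,L)$ among the latter customers. For each such depot $r$, add to $x^{r,L}$ the cycle $T$ and a round trip between $r$ and one customer of $T$ assigned to $r$. This satisfies the cut constraints of these customers. Put $\Lambda=1+\max_r\xi_r$. By \eqref{eq:radius}, the tour $T$ contributes at most
\begin{equation}\label{eq:contrib}
L+Z_T(L+L\Lambda)+L\Lambda
\end{equation}
to the objective.

We next show that $\EE[Z_T]\le8$. Write $f_r=\rho(r,r_T)/L$. If $r=r(v,L)$ for a customer $v$ of $T$, then $\rho(r_T,v)\le L$ gives $f_r-\xi_r\le f_{r'}-\xi_{r'}+2$ for all depots $r'$. Equivalently, $\xi_r\ge a_r-2$, where
\[
a_r=f_r-\min_{r'\ne r}(f_{r'}-\xi_{r'}).
\]
The number $a_r$ is independent of $\xi_r$, and $\Pr[\xi_r\ge a-2]\le8\Pr[\xi_r>a]$ for every real $a$. The events $\xi_r>a_r$ are disjoint, since each says that $r$ is the unique minimizer of $f_r-\xi_r$. Summing over $r$ proves the claim.

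By Markov's inequality, $\sum_Tc(T)Z_T\le32\cdot\OPT$ with probability at least $3/4$. By a union bound, $\max_r\xi_r\le\log_2(4m)$ with probability at least $3/4$. When both events hold, summing \eqref{eq:contrib} over all tours gives $O(\log m)\cdot\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\theta=2+\log_2k$. Every variable selected in Algorithm~\ref{alg} has value at least $1/\theta$. Hence $\theta x^{r,L}$ satisfies the hypothesis of Lemma~\ref{lem:atsp} for $Y_{r,L}$. The cost of these tours, the additional cost in Lemma~\ref{lem:itp}, and the cost of the single-customer tours are each $O(\theta)$ times the corresponding term of \eqref{lp}. Now apply Lemma~\ref{lem:lpvalue}.
\end{proof}

\section{Hardness via High-Girth Set Systems}\label{sec4}
\subsection{The Construction}
Fix integers $1\le\kappa\le k\le K$ and let $g=(\kappa+1)K$. Let $\S$ be a set system with elements $v_1,\dots,v_N$, sets of size at most $\kappa$, and girth greater than $2g$. Discard its empty sets.

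\paragraph{Set Cycles.}
The digraph $G_0$ has a customer for each element and a depot $r_S$ for each $S\in\S$. For each $S$, it contains a directed cycle through $r_S$ and the elements of $S$, in any order. We call this a \emph{set cycle}. Each of its arcs has length $1/(|S|+1)$, so the cycle has length one.

\paragraph{A Cheap TSP Tour.}
Let $\eta=1/(2\kappa k)$ and $J=K/\eta$, an integer. Take $J$ disjoint copies of $G_0$, numbered $0,\dots,J-1$, and write $(v,i)$ for the $i$-th copy of $v$. Add \emph{linking arcs} of length $\eta$ that form the directed cycle
\[
(v_1,0),(v_1,1),\dots,(v_1,J-1),(v_2,0),\dots,(v_N,J-1),(v_1,0).
\]
Every linking arc increases the copy number by one modulo $J$. Call the resulting digraph $G$.

\paragraph{Costs.}
Give every customer demand one, and let $c(x,y)=\min\{\mathrm{dist}_G(x,y),K\}$. Truncation preserves the triangle inequality.

\subsection{The Analysis}
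\begin{lemma}\label{lem:walk}
Every closed walk in $G$ of positive length less than $K$ decomposes into set cycles.
\end{lemma}
\begin{proof}
The number of linking arcs on a closed walk is a multiple of $J$, and $J$ linking arcs have length $K$. So the walk uses none and stays in one copy of $G_0$. There every arc has length at least $1/(\kappa+1)$, so the walk has fewer than $g$ arcs.

Decompose the walk into simple directed cycles, and consider one of them. If all its arcs belong to one set cycle, it equals that set cycle. Otherwise, it changes from the arcs of one set to those of another at $j$ distinct vertices, where $2\le j\le g$. These vertices are customers, because a depot lies on only one set cycle.

The sets and customers met in this way form a closed walk with $2j$ edges in the incidence graph. Its edges are distinct, since the customers are distinct and the two sets at each customer differ. It therefore contains a cycle with at most $2g$ edges, contradicting the girth.
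\end{proof}

\begin{lemma}\label{lem:equal}
For every capacity between $\kappa$ and $K$, the optimal routing cost equals $J\cdot\COV(\S)$.
\end{lemma}
\begin{proof}
Take a smallest cover in each copy, and assign each customer to one covering set. Shortcutting the cycle of a set to its assigned customers gives a tour of cost at most one with at most $\kappa$ customers. This proves the upper bound.

For the lower bound, we cover the customers of any feasible tour $T$ with at most $c(T)$ sets from the copies of $\S$. If $c(T)\ge K$, use one set for each of its at most $K$ customers. If $c(T)<K$, no step of $T$ is truncated, so $T$ expands to a closed walk in $G$ of length $c(T)$. By Lemma~\ref{lem:walk}, this walk consists of exactly $c(T)$ set cycles, and their sets cover the customers of $T$.

Hence any solution yields a cover of all $J$ copies whose size is at most its cost.
\end{proof}

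\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
\gamma=\lfloor\ln k-(C_1+1)\ln\ln k\rfloor,\qquad\kappa=\lfloor k/\ln k\rfloor,\qquad g=(\kappa+1)K.
\]
For large $k$, we have $\gamma\ge2$ and $e^\gamma\gamma^{C_1}\le k/\ln k$. Take an instance $(\S,n_0)$ of Theorem~\ref{thm:sc} with parameters $\gamma$ and $g$. Its sets have size at most $\kappa$, so the construction applies and takes polynomial time.

By Lemma~\ref{lem:equal}, $\COV(\S)\le n_0$ implies $\OPT\le Jn_0$. If $\COV(\S)>\gamma n_0$, then every solution with capacity $K$ costs more than $\gamma Jn_0$. A solution of cost at most $\gamma\cdot\OPT$ therefore distinguishes the two cases. This proves the first statement with $C=C_1+2$.

For the second statement, Lemma~\ref{lem:equal} gives $\OPT\ge JN/\kappa$. The linking cycle together with one set cycle yields a single tour through all customers. Its cost is at most $\eta JN+1\le2\eta JN\le\OPT/k$, where we used $\eta J=K\ge1$. Finally, every customer has $h_v\le1$, so $\RLB\le JN/k\le\OPT/\ln k$.
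\end{proof}

\section{Set Cover with Large Girth}\label{sec5}
We now prove Theorem~\ref{thm:sc}. Fix $\gamma,g\ge2$ and set
\[
D=2\gamma,\qquad\lambda=8\gamma^3,\qquad s=\frac{1}{512\gamma^9},\qquad p=e^{-\gamma-3}.
\]
Let $\ell$ be the least positive integer with $2^{-c_0\ell}\le s$ and $5^\ell\ge D$. Put
\[
q=5^\ell,\qquad\sigma=7^\ell,\qquad t=\lceil64D\sigma/p\rceil.
\]
Then $\ell=O(\log\gamma)$, so $q$ and $\sigma$ are at most $\gamma^{O(1)}$, and $t\le e^\gamma\gamma^{O(1)}$. None of these numbers depends on $g$.

We reduce from label cover with parameter $\ell$. Section~\ref{sec5.1} defines a large space of potential elements. Section~\ref{sec5.2} selects a sparse subset of it, and Section~\ref{sec5.3} completes the analysis.

\subsection{Tests and Tickets}\label{sec5.1}
\paragraph{Sets.}
Let $B$ be a positive integer, chosen later. There is a set $S(u,a,b)$ for each $u\in U$, $a\in\Sigma$, and $b\in[B]$. We call $b$ its \emph{copy index}. Let $n_0=|U|B$.

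\paragraph{Tests.}
Index the edges at each $w\in W$ by the field $\mathbb{F}_q$, and fix distinct $z_1,\dots,z_D\in\mathbb{F}_q$. A \emph{test} is a triple $\tau=(w,\beta_0,\beta_1)\in W\times\mathbb{F}_q^2$. For $i\in[D]$, let $e_i=e_i(\tau)$ be the edge at $w$ with index $\beta_0+\beta_1z_i$, and let $u_i=u_i(\tau)$ be its endpoint in $U$.

For a uniformly random test, each $u_i$ is uniform in $U$. Given $w$, the edges $e_i$ and $e_j$ with $i\ne j$ are independent uniform edges at $w$. Each $u\in U$ equals $u_i(\tau)$ for exactly $3^\ell qD$ pairs $(\tau,i)$.

\paragraph{Tickets.}
A \emph{slot} is a pair $(i,a)\in[D]\times\Sigma$. A \emph{ticket} is a pair $f=(x,b)$, where $x$ maps $\Gamma$ to $[D]$ and $b$ maps slots to $[B]$. Elements will be pairs $(\tau,f)$ of a test and a ticket. Membership is defined as follows:
\begin{equation}\label{eq:member}
(\tau,f)\text{ lies in }S\bigl(u_i,a,b(i,a)\bigr)\text{ for each slot }(i,a)\text{ with }x(\pi_{e_i}(a))=i,
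\end{equation}
and it lies in no other set.

\begin{lemma}\label{lem:sound}
Suppose that the label cover instance is a no-instance, and let $\X$ be a family of at most $\gamma n_0$ sets. For an independent uniform test $\tau$ and ticket $f$, the pair $(\tau,f)$ lies in no set of $\X$ with probability at least $p$.
\end{lemma}
\begin{proof}
Define the list $L_i=\{a\in\Sigma:S(u_i,a,b(i,a))\in\X\}$. Then $\EE|L_i|=|\X|/n_0\le\gamma$. Call a list \emph{long} if it has more than $\lambda$ labels. By Markov's inequality, some list is long with probability at most $D\gamma/\lambda=1/(4\gamma)$.

Say that $i\ne j$ \emph{clash} if neither list is long and $\pi_{e_i}(L_i)\cap\pi_{e_j}(L_j)\ne\emptyset$. To bound the probability of a clash, consider the following random labeling.
\begin{itemize}
\item Each $u\in U$ draws a fresh uniform index $b_a$ for every $a\in\Sigma$ and forms the list $\{a:S(u,a,b_a)\in\X\}$. It takes a uniform label from this list.
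\item Each $w\in W$ draws a uniform incident edge $e'$ and a fresh list for the other endpoint of $e'$. It takes the image under $\pi_{e'}$ of a uniform label from that list.
\end{itemize}
An empty list gives an arbitrary label. Take a uniform edge $e=uw$. The edges $e,e'$ and their lists have the same joint distribution as $e_i,e_j$ and $L_i,L_j$. In the event of a clash, $e$ is satisfied with probability at least $1/\lambda^2$. Since no labeling satisfies more than an $s$ fraction of the edges, $i$ and $j$ clash with probability at most $s\lambda^2$. Some pair therefore clashes with probability at most $D^2s\lambda^2/2=1/(4\gamma)$.

Let $\mathcal{G}$ be the event that no list is long and no pair clashes. Its probability $\mu$ is at least $1-1/(2\gamma)$, and it depends only on $\tau$ and $b$. By \eqref{eq:member}, the pair $(\tau,f)$ is uncovered exactly when $x(y)\ne i$ for all $i$ and all $y\in\pi_{e_i}(L_i)$. On $\mathcal{G}$ the sets $\pi_{e_i}(L_i)$ are disjoint. Given $\tau$ and $b$, the pair is then uncovered with probability at least $(1-1/D)^{\sum_i|L_i|}$.

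Since $\EE[\sum_i|L_i|\mid\mathcal{G}]\le D\gamma/\mu$, Jensen's inequality bounds the total probability from below by
\[
\mu\Bigl(1-\frac1D\Bigr)^{D\gamma/\mu}
\ge\mu\exp\Bigl(-\frac{\gamma}{(1-1/(2\gamma))^2}\Bigr)
\ge\mu\exp\Bigl(-\frac{\gamma^2}{\gamma-1}\Bigr)
\ge\tfrac34e^{-\gamma-2}\ge p.
\]
The first step uses $\ln(1-y)\ge-y/(1-y)$.
\end{proof}

\subsection{Derandomization via a Template}\label{sec5.2}
Call two distinct tests $\tau,\tau'$ \emph{adjacent} if $u_i(\tau)=u_j(\tau')$ for some $i,j$. This graph has degree at most $3^\ell qD^2$. We can therefore color the tests greedily with $Q$ colors so that distinct tests within distance $g$ get different colors. The number $Q$ depends only on $\gamma$ and $g$.

All tests of color $\chi$ will use the same sequence $\F_\chi$ of tickets. Entries at different positions, or in different sequences, count as distinct even if they are equal as tickets. We need two definitions.

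Given maps $\pi_1,\dots,\pi_D:\Sigma\to\Gamma$ and a subset $X_{i,a}\subseteq[B]$ for each slot, call a ticket $(x,b)$ \emph{free} if no slot $(i,a)$ has both $x(\pi_i(a))=i$ and $b(i,a)\in X_{i,a}$.

A \emph{ring of length $j$} consists of distinct entries $(x_1,b_1),\dots,(x_j,b_j)$ from any of the sequences, together with slots $\omega_h\ne\omega'_h$ for each $h\in[j]$, such that $b_h(\omega'_h)=b_{h+1}(\omega_{h+1})$ for all $h$. Indices are taken cyclically.

\begin{lemma}[*]\label{lem:template}
There are an integer $B$ and sequences $\F_1,\dots,\F_Q$ of at most $tB$ tickets each, depending only on $\gamma$ and $g$, with the following properties.
\begin{enumerate}
\item[(a)] For every choice of the maps $\pi_i$ and subsets $X_{i,a}$, let $\varphi$ be the probability that a uniform ticket is free. Then every $\F_\chi$ has at least $(\varphi/2-p/4)tB$ free entries.
\item[(b)] For every slot and every value in $[B]$, at most $6t$ entries of each $\F_\chi$ have that value at that slot.
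\item[(c)] There is no ring of length between $2$ and $g$.
\end{enumerate}
\end{lemma}

The template has constant size, so it can be built into the reduction. The elements of our set system are the pairs $(\tau,f)$ in which $f$ is an entry of the sequence for the color of $\tau$. Membership is given by \eqref{eq:member}. The construction is deterministic and takes polynomial time.

\subsection{The Analysis}\label{sec5.3}
\begin{proof}[Proof of Theorem~\ref{thm:sc}]
We check the four required properties.

\paragraph{Set Sizes.}
Fix a set $S(u,a,b)$. There are $3^\ell qD$ pairs $(\tau,i)$ with $u_i(\tau)=u$. By Lemma~\ref{lem:template}(b), each contributes at most $6t$ elements through the slot $(i,a)$. The size of the set is thus at most $6t\cdot3^\ell qD\le e^\gamma\gamma^{C_1}$ for an absolute constant $C_1$.

\paragraph{Girth.}
Suppose that the incidence graph has a cycle with distinct elements $(\tau_h,f_h)$ and distinct sets $S_h$, for $h\in[j]$ and $2\le j\le g$. Here $S_h$ contains the $h$-th and $(h+1)$-st elements.

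Consecutive tests are equal or adjacent, so any two of these tests are within distance $g$. If $f_h$ and $f_{h'}$ are the same entry, then $\tau_h$ and $\tau_{h'}$ have the same color. They are then the same test, and $h=h'$. So the entries $f_h=(x_h,b_h)$ are distinct.

Let the $h$-th element lie in $S_{h-1}$ through the slot $\omega_h$ and in $S_h$ through the slot $\omega'_h$. These slots differ, because an element and a slot determine the set. Both $b_h(\omega'_h)$ and $b_{h+1}(\omega_{h+1})$ equal the copy index of $S_h$. This is a ring of length $j$, contradicting Lemma~\ref{lem:template}(c).

\paragraph{Yes-Instances.}
Take a labeling that satisfies all edges, and choose the $n_0$ sets $S(u,a_u,b)$ with $u\in U$ and $b\in[B]$. Consider an element $(\tau,(x,b))$ whose test is at $w$, and let $i=x(a_w)$. Then $x(\pi_{e_i}(a_{u_i}))=x(a_w)=i$. By \eqref{eq:member}, the element lies in the chosen set $S(u_i,a_{u_i},b(i,a_{u_i}))$.

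\paragraph{No-Instances.}
Let $\X$ be any family of at most $\gamma n_0$ sets. For a test $\tau$, take $\pi_i=\pi_{e_i}$ and $X_{i,a}=\{b:S(u_i,a,b)\in\X\}$. Then $(\tau,f)$ is uncovered exactly when $f$ is free. Let $\varphi_\tau$ be the probability that a uniform ticket is free.

By Lemma~\ref{lem:sound}, the average of $\varphi_\tau$ over all tests is at least $p$. By Lemma~\ref{lem:template}(a), the average number of uncovered elements per test is at least $(p/2-p/4)tB>0$. Hence $\X$ is not a cover.

\medskip
Finally, some element may lie in no set at all. This cannot happen for a yes-instance. In that case the reduction instead outputs $\gamma+1$ disjoint singleton sets and $n_0=1$.
\end{proof}

\section{Conclusion}\label{sec6}
For fixed capacity $k$, the approximation threshold of the asymmetric multi-depot CVRP is $\ln k$ up to an additive $O(\ln\ln k)$. The hardness survives both extra capacity and a nearly free TSP tour. Thus the reduction from capacitated routing to the TSP, which loses only a constant for one depot, has no analogue for this problem unless $\mathrm{P}=\mathrm{NP}$.

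For general capacity, it remains open whether the factor $\log m$ in Theorem~\ref{thm:alg} can be removed. The right dependence on $n$ is also open, since the large girth forces our hard instances to be at least exponentially large in $k$.

Our reduction relies on each vehicle returning to its own depot. If vehicles may end at any depot, merging the depots gives a single-depot instance, and the constant ratios of~\cite{ZX1} apply. A lower bound above $3/2$ for the single-depot unsplittable CVRP would therefore need a different idea.

\begin{thebibliography}{99}\small
\bibitem{AG87} K.~Altinkemer and B.~Gavish. Heuristics for unequal weight delivery problems with a fixed error guarantee. \emph{Oper. Res. Lett.}, 1987.
\bibitem{AG90} K.~Altinkemer and B.~Gavish. Heuristics for delivery problems with constant error guarantees. \emph{Transp. Sci.}, 1990.
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 1998.
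\bibitem{AKTT} T.~Asano, N.~Katoh, H.~Tamaki, and T.~Tokuyama. Covering points in the plane by $k$-tours: a polynomial approximation scheme for fixed $k$. IBM Tokyo Research Laboratory report, 1996.
\bibitem{BTV} J.~Blauth, V.~Traub, and J.~Vygen. Improving the approximation ratio for capacitated vehicle routing. \emph{Math. Program.}, 2023.
\bibitem{CT} M.~Christalla and V.~Traub. Approximation algorithms for asymmetric multi-path TSP. arXiv:2611.26188, 2026.
\bibitem{Chvatal} V.~Chv\'atal. A greedy heuristic for the set-covering problem. \emph{Math. Oper. Res.}, 1979.
\bibitem{DR} G.~B. Dantzig and J.~H. Ramser. The truck dispatching problem. \emph{Manag. Sci.}, 1959.
\bibitem{DKR} M.~Dinitz, G.~Kortsarz, and R.~Raz. Label cover instances with large girth and the hardness of approximating basic $k$-spanner. \emph{ACM Trans. Algorithms}, 2016.
\bibitem{Erdos} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.}, 1959.
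\bibitem{FV} T.~Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.}, 1998.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 1998.
\bibitem{Frank} A.~Frank. On connectivity properties of Eulerian digraphs. \emph{Ann. Discrete Math.}, 1989.
\bibitem{FMRS} Z.~Friggstad, R.~Mousavi, M.~Rahgoshay, and M.~R. Salavatipour. Improved approximations for capacitated vehicle routing with unsplittable client demands. \emph{Math. Oper. Res.}, 2025.
\bibitem{GW} B.~L. Golden and R.~T. Wong. Capacitated arc routing problems. \emph{Networks}, 1981.
\bibitem{HR} M.~Haimovich and A.~H.~G. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. \emph{Math. Oper. Res.}, 1985.
\bibitem{HY} M.~Hajiaghayi and C.~Yun. A common improved bound for asymmetric TSP and path TSP. arXiv:2611.18498, 2026.
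\bibitem{HKM} T.~Harks, F.~G. K\"onig, and J.~Matuschke. Approximation algorithms for capacitated location routing. \emph{Transp. Sci.}, 2013.
\bibitem{Jackson} B.~Jackson. Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs. \emph{J. Graph Theory}, 1988.
\bibitem{KAR} V.~S.~A. Kumar, S.~Arya, and H.~Ramesh. Hardness of set cover with intersection 1. \emph{ICALP}, 2000.
\bibitem{Kun} G.~Kun. Constraints, MMSNP and expander relational structures. \emph{Combinatorica}, 2013.
\bibitem{LS} C.-L. Li and D.~Simchi-Levi. Worst-case analysis of heuristics for multidepot capacitated vehicle routing problems. \emph{ORSA J. Comput.}, 1990.
\bibitem{LY} C.~Lund and M.~Yannakakis. On the hardness of approximating minimization problems. \emph{J. ACM}, 1994.
\bibitem{MPX} G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions using random shifts. \emph{SPAA}, 2013.
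\bibitem{Mosh} D.~Moshkovitz. The projection games conjecture and the NP-hardness of $\ln n$-approximating set-cover. \emph{Theory Comput.}, 2015.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 1998.
\bibitem{STV} O.~Svensson, J.~Tarnawski, and L.~A. V\'egh. A constant-factor approximation algorithm for the asymmetric traveling salesman problem. \emph{J. ACM}, 2020.
\bibitem{TV} V.~Traub and J.~Vygen. An improved approximation algorithm for the asymmetric traveling salesman problem. \emph{SIAM J. Comput.}, 2022.
\bibitem{Trevisan} L.~Trevisan. Non-approximability results for optimization problems on bounded degree instances. \emph{STOC}, 2001.
\bibitem{Vygen} J.~Vygen. Better approximation guarantee for asymmetric TSP. arXiv:2603.14334, 2026.
\bibitem{Wang} Z.~Wang. Improved approximation for unsplittable capacitated vehicle routing using quota trees. arXiv:2610.28501, 2026.
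\bibitem{ZX1} J.~Zhao and M.~Xiao. Approximating unsplittable capacitated vehicle routing: analysis via factor-revealing LPs. arXiv:2601.21660, 2026.
\bibitem{ZX2} J.~Zhao and M.~Xiao. Tight approximations for fixed-order vehicle routing with stochastic demands. arXiv:2610.16802, 2026.
\end{thebibliography}

\appendix
\section{Omitted Proofs}
\subsection{Proof of Lemma~\ref{lem:template}}
\begin{proof}
Fill each of the $Q$ sequences with $tB$ independent uniform tickets. We let $B\to\infty$ with all other parameters fixed, and show that three events each have probability $1-o(1)$.

\paragraph{Free Entries.}
The first event is that, for all maps $\pi_i$ and subsets $X_{i,a}$, every sequence has at least $(\varphi/2-p/8)tB$ free entries. Fix a sequence, the maps, and the subsets. There is nothing to prove if $\varphi\le p/4$. Otherwise, the Chernoff bound shows that fewer than $\varphi tB/2$ entries are free with probability at most
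\[
e^{-\varphi tB/8}\le e^{-ptB/32}\le e^{-2D\sigma B}.
\]
There are $Q\cdot2^{\ell D\sigma}\cdot2^{D\sigma B}$ choices, so the total failure probability is $o(1)$.

\paragraph{Crowded Entries.}
Call an entry \emph{crowded} if, at some slot, at least $6t$ other entries of its sequence have the same value. For one slot, the number of such other entries is binomial with mean at most $t$. It is at least $6t$ with probability at most $2^{-6t}$. An entry is therefore crowded with probability at most $D\sigma2^{-6t}\le D\sigma/t\le p/64$.

Changing one ticket changes the number of crowded entries by at most $12D\sigma t+1$. Indeed, at each slot it affects only the entries having its old or its new value, and it changes the status of at most $6t$ entries of each kind. This bound does not depend on $B$. By McDiarmid's inequality, with probability $1-o(1)$ every sequence has at most $ptB/16$ crowded entries. This is the second event.

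\paragraph{Rings.}
For a ring of length $j$, there are at most $(QtB)^j(D\sigma)^{2j}$ choices of entries and slots. The $j$ required equalities involve $2j$ independent uniform values in $[B]$, since the entries are distinct and each uses two different slots. They hold with probability $B^{-j}$. The expected number of rings of length at most $g$ is thus at most $\sum_{j=2}^g(QtD^2\sigma^2)^j$, which does not depend on $B$. By Markov's inequality, with probability $1-o(1)$ there are at most $ptB/16$ such rings. This is the third event.

\medskip
Fix a large $B$ and an outcome in which all three events hold. Delete all crowded entries and one entry from each ring of length at most $g$. This gives (b) and (c). Each sequence loses at most $ptB/8$ entries, so the first event gives (a).
\end{proof}

\end{document}
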